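\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hecke points along algebraic varieties]{On the distribution of
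  Hecke points along algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11F60, 11H06, 11L07, 11T23, 14J70, 37A17}

\keywords{Hecke points, space of lattices, sparse equidistribution,
  exponential sums over finite fields, trace functions}

\begin{abstract}
  The lattices $\Zz y+p\Zz^n$, rescaled to covolume one, become
  equidistributed in the space of lattices when $y$ runs over
  $\Pp^{n-1}(\Fp)$ and the prime $p$ grows. We prove that this remains
  true, uniformly, when $y$ is confined to a smooth complete
  intersection of $r$ hypersurfaces of bounded degrees at least $3$,
  as soon as $n\geq 20000r$. The main step is a bound for Hecke orbits
  twisted by a polynomial phase, in which the exponent saved is
  proportional to the rank of the polynomial. For the modular
  hyperbola, $n\geq 150$ is enough.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

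For an integer $n\geq 2$, let $X_n=\SL_n(\Rr)/\SL_n(\Zz)$ be the space
of lattices of covolume one in $\Rr^n$, and let $\mu$ be its invariant
probability measure. A prime $p$ and a non-zero vector $y\in\Fp^n$
determine the lattice
$$
\Lambda_y=p^{-\frac{n-1}{n}}\,\{m\in\Zz^n\,:\, m\bmod p\in\Fp\, y\}\in X_n.
$$
It depends only on the class of $y$ in $\Pp^{n-1}(\Fp)$, and these
lattices make up a Hecke orbit of $\Zz^n$. For a non-empty set
$Y\subset\Pp^{n-1}(\Fp)$ and a function $f$ on $X_n$, we write
$$
\mu_Y(f)=\frac{1}{|Y|}\sum_{y\in Y}f(\Lambda_y),
$$
and we abbreviate this to $\mu_p(f)$ when $Y$ is the whole projective
space. The equidistribution of Hecke points is the statement that
\begin{equation}\label{eq-hecke}
  \lim_{p\to\infty}\mu_p(f)=\int_{X_n}f\,d\mu
  \qquad\text{for all } f\in C_c^\infty(X_n).
\end{equation}
After work of Sarnak~\cite{Sa1} and Chiu~\cite{Ch}, it was established
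by Clozel, Oh and Ullmo~\cite{COU}, with a rate of convergence, and by
Goldstein and Mayer~\cite{GM}; see also Eskin and Oh~\cite{EO}.
\par
Since the orbit is indexed by a projective space, one may ask whether
\eqref{eq-hecke} survives when $y$ is required to satisfy polynomial
equations. This is the problem studied here. Some condition is
necessary: on the hyperplane $y_n=0$, the dual of $\Lambda_y$ contains
a vector of length $p^{-1/n}$, and all the mass escapes to infinity.
\par
For $n=2$, Venkatesh~\cite{Ve} proved that there is cancellation when a
Hecke orbit is weighted by a Dirichlet character. Fouvry, Kowalski and
Michel~\cite{FKM1} treated general trace functions, with a saving of
almost $p^{-1/8}$, and deduced that the points indexed by the values
of a fixed polynomial are equidistributed~\cite[Cor.~2.4]{FKM1}.
Einsiedler, Luethi and Shah~\cite{ELS} studied power residues by
ergodic methods. Modulo a prime, all these subsets have positive
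density. A subvariety of codimension $r$ has density about $p^{-r}$,
so that it cannot be detected with a small power saving, and in
general it has no symmetries to which ergodic theory would apply. The
distribution of its points in boxes is a classical topic (see
e.g.~\cite{Fo}), but we know of no earlier result on the corresponding
lattices, outside homogeneous situations.
\par
We solve the problem for complete intersections of degrees at least
$3$ whose codimension is small compared with $n$. Given forms
$G_1,\ldots,G_r$ in $n$ variables over $\Fp$, let $\sigma$ be the
dimension of the cone of those $y\in\overline{\mathbb{F}}_p^{\,n}$ at
which all the $G_i$ vanish and the gradients $\nabla G_i(y)$ are
linearly dependent. Thus $\sigma=0$ for a smooth complete
intersection.

\begin{theorem}\label{th-main}
  Let $r\geq 1$ and $d\geq 3$, and let $p$ be a prime, large enough in
  terms of $n$ and $d$. Let $G_1,\ldots,G_r\in\Fp[y_1,\ldots,y_n]$ be
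  forms with degrees between $3$ and $d$, such that
$$
n-\sigma\geq 20000\,r,
$$
and let $Y\subset\Pp^{n-1}(\Fp)$ be the set of their common zeros. For
every $f\in C_c^\infty(X_n)$, we have
$$
\mu_Y(f)=\mu_p(f)+O\bigl(p^{\,r-\frac{n-\sigma-r}{17000}}\bigr),
$$
with an implied constant depending only on $n$, $d$ and $f$. In
particular the error is $O(p^{-r/6})$, and the lattices $\Lambda_y$
with $y\in Y$ become equidistributed in $X_n$ as $p\to\infty$,
uniformly with respect to the forms $G_i$.
\end{theorem}

The number of variables that we need does not depend on the degrees.
We have made no serious attempt to minimize it, but the method does
not reach small values of $n$, and it does not cover quadrics (see
Remark~\ref{rm-quadrics}).
\par
Any continuous invariant of lattices now has a limit law along $Y$.
For example, let $\operatorname{diam}(y)$ be the diameter of the
Cayley graph of $\Zz/p\Zz$ with generators $\pm y_1,\ldots,\pm y_n$.

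\begin{corollary}\label{cor-diam}
  Fix $n$ and $d$. For each large prime $p$, let $Y$ be as in
  Theorem~\ref{th-main}, and choose $y$ uniformly at random in $Y$. As
  $p\to\infty$, the quantity $p^{-1/n}\operatorname{diam}(y)$
  converges in law to the covering radius, for the $\ell^1$-norm, of a
  $\mu$-random lattice.
\end{corollary}

This is the law found by Marklof and Str\"ombergsson~\cite[Th.~2]{MS}
when the modulus and the generators are chosen at random without any
constraint.

\subsection{Twisted Hecke orbits}

For a function $K:\Fp^n\to\Cc$, we put
$$
S(f,K)=\frac{1}{p^n}\sum_{y\in\Fp^n\setminus\{0\}}f(\Lambda_y)K(y).
$$
The \emph{rank} $\rk G$ of a form $G$ is the codimension, over an
algebraic closure, of the cone
$$
\Sing(G)=\{y\,:\,\nabla G(y)=0\}.
$$
Theorem~\ref{th-main} will be deduced from the following estimate.

\begin{theorem}\label{th-twist}
  Let $n\geq 1000$ and $d\geq 3$. Let $p$ be a prime and let
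  $P\in\Fp[y_1,\ldots,y_n]$ be a polynomial of degree $d$ whose leading
  form has rank $\rho$. For $K(y)=e(P(y)/p)$ and
  $f\in C_c^\infty(X_n)$, we have
$$
S(f,K)\ll p^{-\rho/17000},
$$
with an implied constant depending only on $n$, $d$ and $f$.
\end{theorem}

Up to the numerical constant, this has the same shape as the bound
$p^{-\rho/2}$ of Deligne and Katz for the mean value of $K$ alone.

\subsection{The modular hyperbola}

When the variables can be separated, far fewer of them are needed. We
illustrate this with the hypersurface underlying hyper-Kloosterman
sums, whose projective closure is too singular for
Theorem~\ref{th-main}.

\begin{theorem}\label{th-hyperbola}
  Let $n\geq 150$, let $p$ be a prime and $c\in\Fp^\times$, and put
$$
Y=\{(y_1:\cdots:y_{n-1}:1)\,:\,y_1\cdots y_{n-1}=c\}.
$$
For every $f\in C_c^\infty(X_n)$, we have
$$
\mu_Y(f)=\mu_p(f)+O(p^{-1/5}),
$$
with an implied constant depending only on $n$ and $f$.
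\end{theorem}

This comes from a bound for twists by products of one-variable trace
functions, Proposition~\ref{pr-product}.

\subsection{Remarks on the proofs}

The group $\SL_n(\Zz)$ permutes the Hecke orbit. We average over a
family of block unipotent matrices $\gamma$ with entries of size $R$,
and we compare two facts.
\begin{enumerate}
\item As $x$ varies in $X_n$, there are essentially only $R^{n^2}$
  different functions $\gamma\mapsto f(\gamma x)$. This allows us to
  forget the relation between $y$ and $\Lambda_y$, at the cost of a
  factor $R^{n^2}$ in a moment of arbitrary order $2k$
  (Proposition~\ref{pr-correlation}).
\item The $2k$-tuples of matrices for which the translates
  $K(\gamma y)$ have a large correlation lie on a subvariety whose
  codimension grows linearly with $k$, up to a value well above $n^2$
  (Proposition~\ref{pr-geometry}).
\end{enumerate}
Apart from \eqref{eq-hecke}, which identifies the limit, no
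information on automorphic forms is used.
\par
Several of these ideas have a history. Shifting a character sum and
taking a high moment goes back to Davenport and Erd\H os~\cite{DE} and
to Burgess~\cite{Bu}. Playing such moments against a count of orbits is
the way in which Chowla's conjecture implies Sarnak's conjecture on the
M\"obius function~\cite{Sa2}. Unipotent shifts were applied to twisted
Hecke orbits in~\cite{Ve}, and correlation sums with two factors are
the basis of~\cite{FKM1}. Exceptional tuples of shifts are controlled
by their codimension in the work of Xu~\cite{Xu} and of Kowalski,
Michel and Sawin~\cite{KMS}. What we add is that, in large dimension,
these devices can save an arbitrarily large power of $p$, together
with the geometric estimate that makes this possible.

\subsection{Notation}

We write $e(z)=e^{2\pi iz}$, and $F$ denotes an algebraic closure of
$\Fp$. Dimensions and topological terms for subsets of $F^M$ refer to
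the Zariski topology, and a \emph{cone} is a non-empty closed subset
stable under scalar multiplication. Vectors are columns, $x\cdot y$ is
the standard bilinear form, and $Q''(x)$ is the Hessian matrix of a
form $Q$. Multiplicative characters, including the trivial one, vanish
at $0$. The symbols $\ll$ and $O(\cdot)$ have the same meaning, and
their constants may always depend on $n$, $d$ and $f$.

\section{Correlation sums}

\subsection{A maximal inequality}

Let $\mathfrak g$ be the Lie algebra of $\SL_n(\Rr)$, with the
Euclidean norm on matrices, and write $\Ad(g)Z=gZg^{-1}$.

\begin{lemma}\label{lm-maximal}
  Let $f\in C_c^\infty(X_n)$, let $k\geq1$ be an integer and let
  $T\geq 1$. Let $(g_i)_{i\in I}$ be a finite family in $\SL_n(\Rr)$
  such that every $\Ad(g_i)$ has operator norm at most $T$. For any
  complex-valued functions $(c_i)_{i\in I}$ on a finite set $\Omega$,
  we have
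$$
\sum_{y\in\Omega}\ \sup_{x\in X_n}
\Bigl|\sum_{i\in I}c_i(y)f(g_ix)\Bigr|^{2k}
\ll T^{n^2-1}\sum_{i_1,\ldots,i_{2k}\in I}
\Bigl|\sum_{y\in\Omega}\prod_{j=1}^k
c_{i_j}(y)\overline{c_{i_{k+j}}(y)}\Bigr|,
$$
with an implied constant depending only on $n$, $k$ and $f$.
\end{lemma}

\begin{proof}
  Let $B(\eta)=\{\exp Z:\|Z\|\leq\eta\}$. We fix $\delta>0$, depending
  only on $n$ and $f$, so small that
  $B(\delta/T)B(\delta/T)\subset B(1/T)$ for all $T\geq 1$, and that
  $g\mapsto gx$ is injective on $B(\delta)$ for every $x\in\supp f$.
\par
Only the points of $\mathcal K=\bigcup_i g_i^{-1}\supp f$ matter in the
supremum. Since $g_iB(\delta/T)g_i^{-1}\subset B(\delta)$, the map
$g\mapsto gx$ is injective on $B(\delta/T)$ for every $x\in\mathcal K$,
so that $\mu(B(\delta/T)x)\gg T^{-(n^2-1)}$. Let
$\mathcal N\subset\mathcal K$ be maximal among the sets for which the
$B(\delta/T)x_0$, $x_0\in\mathcal N$, are disjoint. Then
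\begin{equation}\label{eq-net}
  |\mathcal N|\ll T^{n^2-1},\qquad
  \mathcal K\subset\bigcup_{x_0\in\mathcal N}B(1/T)x_0.
\end{equation}
\par
For $i\in I$, $x_0\in\mathcal N$ and $\|Z\|\leq 1$, put
$$
\phi_{i,x_0}(Z)=f\bigl(g_i\exp(Z/T)x_0\bigr)
=f\bigl(\exp(T^{-1}\Ad(g_i)Z)\,g_ix_0\bigr).
$$
The derivatives of any given order of $Z\mapsto f(\exp(Z)x)$ are
bounded on the unit ball, uniformly for $x\in X_n$, because $f$ has
compact support. The linear map $T^{-1}\Ad(g_i)$ has norm at most
$1$, and therefore
\begin{equation}\label{eq-derivatives}
  \partial^\alpha\phi_{i,x_0}(Z)\ll 1\qquad (|\alpha|\leq n^2).
\end{equation}
By \eqref{eq-net}, the Sobolev inequality on the unit ball of
$\mathfrak g$ and H\"older's inequality, we have
$$
\sup_{x\in X_n}\Bigl|\sum_{i}c_i(y)f(g_ix)\Bigr|^{2k}\ll
\sum_{x_0\in\mathcal N}\ \sum_{|\alpha|\leq n^2}\int_{\|Z\|\leq 1}
\Bigl|\sum_i c_i(y)\,\partial^\alpha\phi_{i,x_0}(Z)\Bigr|^{2k}dZ.
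$$
We sum over $y$, expand the power and move the sum over $y$ inside.
The lemma follows from \eqref{eq-net} and~\eqref{eq-derivatives}.
\end{proof}

\subsection{Unipotent shifts}

Let $n=a+b$ with $a,b\geq1$, and write $y=(u,v)$, where $u$ has $a$
coordinates and $v$ has $b$ coordinates. To a matrix $H$ with $a$ rows
and $b$ columns we attach the unipotent map
$$
\gamma_H(u,v)=(u+Hv,v).
$$
For an integer $R\geq 1$, let $\mathcal H$ be the set of those $H$ with
entries in $\{1,\ldots,R\}$. For $K:\Fp^n\to\Cc$ and
$\bH=(H_1,\ldots,H_{2k})\in\mathcal H^{2k}$, we define
$$
\mathcal C(K;\bH)=\frac1{p^n}\sum_{y\in\Fp^n}\prod_{j=1}^k
K(\gamma_{H_j}y)\overline{K(\gamma_{H_{k+j}}y)},\qquad
\mathcal M(K)=\frac{1}{|\mathcal H|^{2k}}
\sum_{\bH\in\mathcal H^{2k}}|\mathcal C(K;\bH)|.
$$

\begin{proposition}\label{pr-correlation}
  For every $f\in C_c^\infty(X_n)$ and every function
  $K:\Fp^n\to\Cc$, we have
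$$
|S(f,K)|^{2k}\ll R^{n^2}\mathcal M(K),
$$
with an implied constant depending only on $n$, $k$ and $f$.
\end{proposition}

\begin{proof}
  Every $\gamma\in\SL_n(\Zz)$ permutes $\Fp^n\setminus\{0\}$ and
  satisfies
\begin{equation}\label{eq-equivariance}
  \Lambda_{\gamma y}=\gamma\Lambda_y.
\end{equation}
Hence
$$
S(f,K)=\frac1{p^n}\sum_{y\neq0}\frac1{|\mathcal H|}
\sum_{H\in\mathcal H}K(\gamma_Hy)f(\gamma_H\Lambda_y).
$$
Define $\Delta\in\SL_n(\Rr)$ by $\Delta(u,v)=(R^{b/n}u,R^{-a/n}v)$, and
let
$$
g_H=\gamma_H\Delta=\Delta\gamma_{H/R}.
$$
The norm of $\Ad(\Delta)$ is $R$ and the matrices $\gamma_{H/R}$ are
bounded, so $\Ad(g_H)$ has norm $O(R)$. As
$\gamma_H\Lambda_y=g_H\Delta^{-1}\Lambda_y$, H\"older's inequality gives
$$
|S(f,K)|^{2k}\leq\frac1{p^n}\sum_{y\in\Fp^n}\ \sup_{x\in X_n}
\Bigl|\frac1{|\mathcal H|}\sum_{H\in\mathcal H}
K(\gamma_Hy)f(g_Hx)\Bigr|^{2k},
$$
and it remains to apply Lemma~\ref{lm-maximal}.
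\end{proof}

\section{Results on forms over finite fields}

In this section and the next, we assume that $p>d\geq 3$. We use two
standard facts about cones. Since every component of a cone contains
the origin, two cones $Z,Z'\subset F^M$ satisfy
\begin{equation}\label{eq-intersection}
  \codim(Z\cap Z')\leq\codim Z+\codim Z'.
\end{equation}
For the same reason, Chevalley's semicontinuity
theorem~\cite[13.1.3]{EGA}, applied along the zero section, takes the
following form.

\begin{lemma}\label{lm-semicontinuity}
  Let $\mathcal T$ be an affine space over $\Zz$ or over $F$, and let
  $Z\subset\mathcal T\times\Aa^M$ be defined by polynomials which are
  homogeneous of positive degree in the coordinates of $\Aa^M$. For
  every $D$, the set of $\tau\in\mathcal T$ whose fibre $Z_\tau$ has
  dimension at least $D$ is closed. In particular, if $\mathcal T$ is
  the affine line over $F$ and the $Z_\tau$ with $\tau\neq0$ are all
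  isomorphic, then $\dim Z_1\leq\dim Z_0$.
\end{lemma}

Here are the properties of the rank that we need.

\begin{lemma}\label{lm-rank}
  Let $G$ be a form of degree $d$ on $F^M$.
\par
\emph{(1)} The rank does not increase on restriction to a linear
subspace. The rank of a sum of forms of degree $d$ in disjoint sets of
variables is the sum of their ranks.
\par
\emph{(2)} For every $A$, the condition $\rk G\leq A$ is equivalent to
the vanishing of finitely many polynomials in the coefficients of $G$,
whose degrees are bounded in terms of $M$ and $d$ only.
\par
\emph{(3)} If $1\leq a<M$, there is a matrix $C$ over $F$ such that the
form $u\mapsto G(u,Cu)$ on $F^a$ has rank at least $\min(a,\rk G)$.
\end{lemma}

\begin{proof}
  For a subspace $W$, we have $\Sing(G|_W)\supset\Sing(G)\cap W$, and
  the first claim in (1) follows from~\eqref{eq-intersection}. The
  second is immediate. Part (2) is Lemma~\ref{lm-semicontinuity} over
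  $\Zz$, for the equations $\nabla G=0$ of the universal form.
\par
For (3), we may assume that $G\neq0$. Let $W$ be a hyperplane, and let
$y\in\Sing(G|_W)\setminus\Sing(G)$. By Euler's identity, $y$ defines a
smooth point of the projective hypersurface $G=0$, and $W$ is the
tangent hyperplane there. Such hyperplanes form a family of dimension
at most $M-2$. For a general $W$ we therefore have
$\Sing(G|_W)=\Sing(G)\cap W$, and $\rk(G|_W)=\min(M-1,\rk G)$. By
iteration, there are matrices $C_1,C_2$ such that $G(C_1u,C_2u)$ has
rank at least $\min(a,\rk G)$. By (2), this is an open condition, so we
may assume that the square matrix $C_1$ is invertible. We then take
$C=C_2C_1^{-1}$.
\end{proof}

We count matrices with small entries by the usual bound of
Schwartz--Zippel type.

\begin{lemma}\label{lm-grid}
  Let $V\subset F^M$ be defined by polynomials of degree at most $D$,
  where $D\geq1$, and assume that $\codim V\geq\kappa$. If
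  $1\leq R\leq p$, then $V$ contains the reductions of at most
  $D^MR^{M-\kappa}$ points of $\{1,\ldots,R\}^M$.
\end{lemma}

\begin{proof}
  By B\'ezout's inequality, the degrees of the components of $V$ add up
  to at most $D^M$. An irreducible variety of dimension $h$ and degree
  $D'$ contains at most $D'R^h$ of our points. This follows by
  induction on $h$, slicing by a coordinate that is not constant on the
  variety.
\end{proof}

Finally we quote the estimate for complete sums. It is due to
Deligne~\cite[Th.~8.4]{De} for $\rho=n$, and to Katz~\cite{Ka} in
general.

\begin{theorem}[Deligne, Katz]\label{th-katz}
  Let $P\in\Fp[y_1,\ldots,y_n]$ have degree $d$ prime to $p$, and let
  $\rho$ be the rank of its leading form. Then
$$
\frac1{p^n}\sum_{y\in\Fp^n}e\Bigl(\frac{P(y)}p\Bigr)\ll p^{-\rho/2},
$$
with an implied constant depending only on $n$ and $d$.
\end{theorem}

\section{Substitutions of small rank}

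This section contains the geometric part of the argument: very few
linear substitutions turn a form of large rank into a form of small
rank.

\begin{proposition}\label{pr-geometry}
  Let $1\leq s\leq t$ be integers, and let $Q$ be a form of degree $d$
  on $F^N$ with $\rk Q\geq 2st$. Let $\mathcal B$ be the set of linear
  maps $M:F^{3t}\to F^N$ such that $\rk(Q\circ M)\leq t/4$. Then
  $\mathcal B$ has codimension at least $(s-1)t^2/4$ in the space of
  all linear maps.
\end{proposition}

We put $m=st$. We shall show that, for a suitable configuration of
$m+t$ points, it costs at least $mt/2$ conditions on $M$ to make
$Q\circ M$ singular at all of them. We then show that every large cone
contains such a configuration.

\subsection{Hessians along a graph}

Let
$$
E=\{(i,j)\in\{1,\ldots,t\}^2\,:\, j\equiv i+h\bmod t
\text{ for some } 0\leq h<s\}.
$$
We view $E$ as the set of edges of a bipartite graph. It has $m$
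elements, and it is the union of $s$ perfect matchings, one for each
$h$. Given vectors $x_1,\ldots,x_t,x'_1,\ldots,x'_t\in F^N$, we put
$$
\xi_e=Q''(x_i)\,x'_j\in F^N\qquad\text{for } e=(i,j)\in E.
$$

\begin{lemma}\label{lm-hessian}
  The set $W$ of those $(x,x')\in F^{2tN}$ for which the vectors
  $\xi_e$ span a space of dimension at most $m/2$ has codimension at
  least $mt/2$.
\end{lemma}

\begin{proof}
  Give the edge $e=(i,j)$ the weight $w(e)=(d-2)ti+j$. Since $d\geq3$,
  the weights are distinct. At a given point $(x,x')$, call $e$
  \emph{redundant} if $\xi_e$ lies in the span of the $\xi_{e'}$ with
  $w(e')>w(e)$. The other edges give a basis of the span of all the
  $\xi_e$. At a point of $W$ there are thus at least $m/2$ redundant
  edges, and one of the $s$ perfect matchings contains at least $t/2$
  of them.
\par
Fix a matching $E'\subset E$ with $|E'|\geq t/2$. For a family of
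scalars $c=(c_{e,e'})$ and for $\tau\in F$, let $W_{c,\tau}$ be the
cone defined by
$$
\xi_e=\sum_{\substack{e'\in E\\ w(e')>w(e)}}
c_{e,e'}\,\tau^{w(e')-w(e)}\,\xi_{e'}\qquad (e\in E').
$$
We have just seen that $W$ is covered by the sets $W_{c,1}$, as $E'$
and $c$ vary.
\par
For $\tau\neq0$, the substitution $x_i\mapsto\tau^{ti}x_i$,
$x'_j\mapsto\tau^jx'_j$ multiplies $\xi_e$ by $\tau^{w(e)}$, and so
maps $W_{c,\tau}$ onto $W_{c,1}$. Lemma~\ref{lm-semicontinuity} gives
$\dim W_{c,1}\leq\dim W_{c,0}$. Now $W_{c,0}$ is defined by the
equations $\xi_e=0$ for $e\in E'$, which involve disjoint pairs of
vectors. The cone
$$
\{(z,z')\in F^{2N}\,:\,Q''(z)z'=0\}
$$
meets the diagonal in a copy of $\Sing(Q)$, because
$Q''(z)z=(d-1)\nabla Q(z)$. By \eqref{eq-intersection}, its codimension
is at least $\rk Q\geq 2m$. It follows that
$$
\codim W_{c,1}\geq 2m|E'|.
$$
The family $c$ has at most $m|E'|$ coordinates, so the union of the
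$W_{c,1}$ over all $c$ has codimension at least $m|E'|\geq mt/2$. There
are only finitely many matchings $E'$, and the lemma follows.
\end{proof}

\subsection{A special configuration}

Let $q=m+t$. For $\bv=(v_1,\ldots,v_q)\in(F^{3t})^q$, we consider the
cone
$$
Z(\bv)=\{M:F^{3t}\to F^N\,:\, v_1,\ldots,v_q\in\Sing(Q\circ M)\}.
$$
Let $\mathcal U$ be the set of $\bv$ such that
$\codim Z(\bv)\geq mt/2$. It is open by Lemma~\ref{lm-semicontinuity}.
It is also stable under the diagonal action of $\GL_{3t}(F)$, since
$Z(g\bv)=Z(\bv)g^{-1}$.

\begin{lemma}\label{lm-special}
  The set $\mathcal U$ contains a configuration $\bv^0$ all of whose
  points lie in $F^{2t}\times\{0\}$.
\end{lemma}

\begin{proof}
  Let $\omega_1,\ldots,\omega_{3t}$ be the standard basis of $F^{3t}$.
  We take for $\bv^0$ the $t$ points $\omega_i$ with $1\leq i\leq t$
  and the $m$ points $\omega_i+\omega_{t+j}$ with $(i,j)\in E$. Denote
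  the columns of $M$ by
$$
x_1,\ldots,x_t,\quad x'_1,\ldots,x'_t,\quad z_1,\ldots,z_t.
$$
The last $t$ partial derivatives of $Q\circ M$ at $v$ are the numbers
$z_l\cdot\nabla Q(Mv)$. Hence $Z(\bv^0)\subset Z_1$, where $Z_\tau$ is
defined by
$$
z_l\cdot\frac{\nabla Q(x_i+\tau x'_j)-\nabla Q(x_i)}{\tau}=0
\qquad (1\leq l\leq t,\ (i,j)\in E).
$$
The left-hand sides are polynomials in $(\tau,M)$, homogeneous of
degree $d$ in $M$. Rescaling the $x'_j$ shows that the $Z_\tau$ with
$\tau\neq0$ are isomorphic, so that $\dim Z_1\leq\dim Z_0$ by
Lemma~\ref{lm-semicontinuity}.
\par
The equations of $Z_0$ are $z_l\cdot\xi_e=0$ for all $l$ and $e$. The
part of $Z_0$ with $(x,x')\in W$ has codimension at least $mt/2$ by
Lemma~\ref{lm-hessian}. If $(x,x')\notin W$, each of the $t$ vectors
$z_l$ is subject to more than $m/2$ independent linear conditions. Thus
$\codim Z_0\geq mt/2$.
\end{proof}

\begin{lemma}\label{lm-cone}
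  If $\Sigma\subset F^{3t}$ is an irreducible cone of dimension at
  least $2t$, then $\Sigma^q$ meets $\mathcal U$.
\end{lemma}

\begin{proof}
  By Noether normalization, there is a linear map $\pi:F^{3t}\to F^{2t}$
  with $\pi(\Sigma)=F^{2t}$. As $\mathcal U$ is stable under
  $\GL_{3t}(F)$, we may assume that $\pi$ is the projection to the first
  $2t$ coordinates. Choose $\bv\in\Sigma^q$ with the same projection as
  $\bv^0$, and let $g_\tau$ be the map that multiplies the last $t$
  coordinates by $\tau$. Then $g_0\bv=\bv^0$ lies in the open set
  $\mathcal U$. Hence $g_\tau\bv\in\mathcal U$ for some $\tau\neq0$, and
  so $\bv\in\mathcal U$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{pr-geometry}}

The set $\mathcal B$ is closed by Lemma~\ref{lm-rank}\,(2). Consider
$$
\mathcal I=\{(M,\bv)\in\mathcal B\times\mathcal U\,:\,M\in Z(\bv)\}.
$$
Projecting to $\mathcal U$, we find that
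$$
\dim\mathcal I\leq 3tq+3tN-\frac{mt}{2}.
$$
On the other hand, for $M\in\mathcal B$, the cone $\Sing(Q\circ M)$ has
an irreducible component $\Sigma$ of dimension at least $3t-t/4$. The
fibre of $\mathcal I$ above $M$ contains $\Sigma^q\cap\mathcal U$, which
is open and dense in $\Sigma^q$ by Lemma~\ref{lm-cone}. Therefore
$$
\dim\mathcal I\geq\dim\mathcal B+q\Bigl(3t-\frac t4\Bigr).
$$
Comparing the two inequalities, we obtain
$$
\codim\mathcal B\geq\frac{mt}{2}-\frac{qt}{4}
=\frac{st^2}{2}-\frac{(s+1)t^2}{4}=\frac{(s-1)t^2}{4},
$$
which proves the proposition.

\section{Conclusion of the proof of Theorem~\ref{th-main}}

We first prove Theorem~\ref{th-twist}. Since $S(f,K)$ is bounded, we may
assume that $\rho\geq1$ and that $p$ is large in terms of $n$ and $d$.
We denote by $G$ the leading form of $P$.

\subsection{Choice of parameters and of coordinates}

We take
$$
t=\Bigl\lfloor\frac n4\Bigr\rfloor,\qquad b=3t,\qquad a=n-3t,\qquad
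s=131,
$$
and
$$
\rho_0=\min(\rho,t),\qquad k=\Bigl\lceil\frac{st}{\rho_0}\Bigr\rceil,
\qquad R=\bigl\lceil p^{\,t/(16n^2)}\bigr\rceil.
$$
Then $a\geq t$ and $R\leq p$. Since $n\geq1000$, we have $t\geq0.249n$,
and consequently
\begin{equation}\label{eq-parameters}
  s\leq t,\qquad \frac{(s-1)t^2}{4}\geq 2n^2,\qquad
  \rho_0\geq0.249\rho,\qquad k\leq\frac{132\,t}{\rho_0}.
\end{equation}
In particular, $k$ is bounded in terms of $n$.
\par
By parts (2) and (3) of Lemma~\ref{lm-rank}, the matrices $C$ for which
$G(u,Cu)$ has rank less than $\rho_0$ form a proper closed set, defined
by polynomials of bounded degree. By Lemma~\ref{lm-grid}, this set
misses the reduction of some integral matrix $C$ with entries bounded in
terms of $n$ and $d$. Let $\gamma(u,v)=(u,Cu+v)$. By
\eqref{eq-equivariance}, the sum $S(f,K)$ does not change if we replace
$P$ by $P\circ\gamma$ and $f$ by $x\mapsto f(\gamma x)$. Only finitely
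many test functions arise from $f$ in this way, so we may assume from
now on that
\begin{equation}\label{eq-g0}
  \rk G_0\geq\rho_0,\qquad\text{where } G_0(u)=G(u,0).
\end{equation}

\subsection{The exceptional shifts}

Let $\eps_j=1$ for $j\leq k$ and $\eps_j=-1$ for $j>k$. For a tuple
$\bH=(H_1,\ldots,H_{2k})$ of matrices over $F$, put
$$
G_{\bH}(u,v)=\sum_{j=1}^{2k}\eps_j\,G(u+H_jv,v).
$$

\begin{lemma}\label{lm-exceptional}
  The set $\mathcal E$ of tuples $\bH\in F^{2kab}$ such that
  $\rk G_{\bH}\leq t/4$ has codimension at least $2n^2$.
\end{lemma}

\begin{proof}
  Let $\mathcal D$ be the set of $(\bH,\tau)\in F^{2kab}\times F$ for
  which the form
$$
v\longmapsto\sum_{j=1}^{2k}\eps_j\,G(H_jv,\tau v)
$$
has rank at most $t/4$. This is a cone. Restricting $G_{\bH}$ to $u=0$
and using Lemma~\ref{lm-rank}\,(1), we see that $\mathcal D$ contains
$\mathcal E\times\{1\}$. Hence $\dim\mathcal E\leq\dim\mathcal D-1$. By
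\eqref{eq-intersection}, it follows that
$\dim\mathcal E\leq\dim\mathcal D_0$, where $\mathcal D_0$ is the
intersection of $\mathcal D$ with the hyperplane $\tau=0$.
\par
Identify $\bH$ with the linear map $v\mapsto(H_1v,\ldots,H_{2k}v)$ from
$F^{3t}$ to $F^{2ka}$. Then $\mathcal D_0$ is exactly the set
$\mathcal B$ of Proposition~\ref{pr-geometry} for the form
$$
Q(u_1,\ldots,u_{2k})=\sum_{j=1}^{2k}\eps_j\,G_0(u_j).
$$
By \eqref{eq-g0} and Lemma~\ref{lm-rank}\,(1), we have
$\rk Q\geq2k\rho_0\geq2st$. The proposition applies, and we conclude
by~\eqref{eq-parameters}.
\end{proof}

\subsection{Proof of Theorem~\ref{th-twist}}

The sum $\mathcal C(K;\bH)$ is the mean value of $e(P_{\bH}(y)/p)$, where
$P_{\bH}=\sum_j\eps_jP\circ\gamma_{H_j}$. This polynomial has degree at
most $d$, and its part of degree $d$ is $G_{\bH}$. If the reduction of
$\bH$ is not in $\mathcal E$, then $G_{\bH}\neq0$, and
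Theorem~\ref{th-katz} gives
$$
\mathcal C(K;\bH)\ll p^{-t/8}.
$$
The set $\mathcal E$ is defined by polynomials of bounded degree, by
Lemma~\ref{lm-rank}\,(2). By Lemmas~\ref{lm-grid}
and~\ref{lm-exceptional}, the remaining tuples make up a proportion
$O(R^{-2n^2})$ of $\mathcal H^{2k}$. For these we use
$|\mathcal C(K;\bH)|\leq1$, and we get
$$
\mathcal M(K)\ll p^{-t/8}+R^{-2n^2}\ll p^{-t/8}.
$$
Since $R^{n^2}\ll p^{t/16}$, Proposition~\ref{pr-correlation} yields
$S(f,K)\ll p^{-t/(32k)}$. Finally, \eqref{eq-parameters} shows that
$$
\frac{t}{32k}\geq\frac{\rho_0}{4224}\geq\frac{0.249\,\rho}{4224}
\geq\frac{\rho}{17000},
$$
and Theorem~\ref{th-twist} is proved.

\subsection{End of the proof of Theorem~\ref{th-main}}

We now write $\rho=n-\sigma-r$. For $\lambda\in\Fp^r$, let
$$
P_\lambda=\lambda_1G_1+\cdots+\lambda_rG_r,\qquad
K_\lambda(y)=e(P_\lambda(y)/p).
$$
Suppose that $\lambda\neq0$. Let $d'$ be the largest degree of a form
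$G_i$ with $\lambda_i\neq0$, and let $G$ be the part of degree $d'$ of
$P_\lambda$. At each point of $\Sing(G)$, the gradients of the $G_i$ are
linearly dependent. The intersection of $\Sing(G)$ with the cone
$G_1=\cdots=G_r=0$ thus has dimension at most $\sigma$, and
\eqref{eq-intersection} gives $\rk G\geq\rho$. In particular $G\neq0$,
so $G$ is the leading form of $P_\lambda$, and its degree is between $3$
and $d$.
\par
By the orthogonality of additive characters and Theorem~\ref{th-twist},
we have
$$
(p-1)\sum_{y\in Y}f(\Lambda_y)
=p^{n-r}\sum_{\lambda\in\Fp^r}S(f,K_\lambda)
=p^{n-r}\Bigl((1-p^{-n})\mu_p(f)+O(p^{\,r-\rho/17000})\Bigr).
$$
In the same way, Theorem~\ref{th-katz} gives
$$
(p-1)|Y|=p^{n-r}\bigl(1+O(p^{\,r-\rho/2})\bigr).
$$
Thus $Y$ is non-empty for large $p$, and the asymptotic formula follows
by division. Since $\rho\geq19999r$, we have $r-\rho/17000<-r/6$. The
last assertion of Theorem~\ref{th-main} is then a consequence
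of~\eqref{eq-hecke}.

\begin{proof}[Proof of Corollary~\ref{cor-diam}]
  Let $L_y$ be the lattice of all $m\in\Zz^n$ with
  $m\cdot y\equiv0\bmod p$. Then $\operatorname{diam}(y)$ is the largest
  $\ell^1$-distance from a point of $\Zz^n$ to $L_y$, which differs from
  the covering radius of $L_y$ by at most $n/2$. The lattice
  $p^{-1/n}L_y$ is the dual of $\Lambda_y$. By Theorem~\ref{th-main}, the
  probability measures $\mu_Y$ converge weakly to $\mu$. Duality is a
  homeomorphism of $X_n$ preserving $\mu$, and the covering radius is
  continuous, so the corollary follows.
\end{proof}

\begin{remark}\label{rm-quadrics}
  The hypothesis $d\geq3$ was used to separate the weights in
  Lemma~\ref{lm-hessian}, and Lemma~\ref{lm-exceptional} is false
  without it. Indeed, for a quadratic form $G$, the identity $G_{\bH}=0$
  amounts to at most $n(n+1)/2$ equations in $\bH$. This codimension is
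  too small to compensate for the factor $R^{n^2}$ in
  Proposition~\ref{pr-correlation}.
\end{remark}

\section{Proof of Theorem~\ref{th-hyperbola}}

\subsection{Products of trace functions}

Let $C\geq1$. We say that a function $\kappa:\Fp\to\Cc$ is
\emph{$C$-admissible} if $|\kappa|\leq C$ and
$$
\Bigl|\frac1p\sum_{u\in\Fp}\prod_{j=1}^{10}
\kappa(u+\alpha_j)\overline{\kappa(u+\alpha_{10+j})}\Bigr|
\leq Cp^{-1/2}
$$
whenever one of $\alpha_1,\ldots,\alpha_{20}\in\Fp$ differs from all the
others. By Weil's bound~\cite[Cor.~11.24]{IK}, non-trivial
multiplicative characters are $C$-admissible for an absolute constant
$C$. This is the only case needed for Theorem~\ref{th-hyperbola}.
Normalized hyper-Kloosterman sums of fixed rank are further examples,
by~\cite[Cor.~1.6]{FKM2}.

\begin{proposition}\label{pr-product}
  Let $n\geq150$, $b=\lfloor n/3\rfloor$ and $a=n-b$. Let
  $\kappa_1,\ldots,\kappa_a$ be $C$-admissible, let $\beta$ be any
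  function on $\Fp^b$ with $|\beta|\leq1$, and put
$$
K(u,v)=\kappa_1(u_1)\cdots\kappa_a(u_a)\,\beta(v).
$$
For every $f\in C_c^\infty(X_n)$, we have $S(f,K)\ll p^{-n/125}$, with
an implied constant depending only on $n$, $C$ and $f$.
\end{proposition}

\begin{proof}
  We use Proposition~\ref{pr-correlation} with $k=10$ and
  $R=\lceil p^{1/(20b)}\rceil$, so that $R\leq p$. For $v\in\Fp^b$, let
$$
\pi(v)=R^{-b}\max_{\alpha\in\Fp}
\bigl|\{h\in\{1,\ldots,R\}^b\,:\,h\cdot v=\alpha\}\bigr|.
$$
Choose $h_1,\ldots,h_{20}$ independently and uniformly in
$\{1,\ldots,R\}^b$. If none of the values $h_j\cdot v$ differs from all
the others, then at least $10$ of them repeat an earlier value. This
event has probability $O(\pi(v)^{10})$.
\par
For fixed $v$, the sum over $u$ in $\mathcal C(K;\bH)$ is a product of
$a$ sums in one variable, and the $i$-th of them involves only the
$i$-th rows of $H_1,\ldots,H_{20}$. Averaging over each row separately,
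we obtain
\begin{equation}\label{eq-rows}
  \mathcal M(K)\ll\frac1{p^b}\sum_{v\in\Fp^b}
  \bigl(p^{-1/2}+\pi(v)^{10}\bigr)^a
  \ll p^{-b}+\frac1{p^b}\sum_{v\in\Fp^b}\pi(v)^{20b},
\end{equation}
because $a\geq2b$.
\par
Let $\nu(v)$ be the dimension of the subspace of $\Fp^b$ spanned by the
reductions of the integral vectors $h\in(-R,R)^b$ with $h\cdot v=0$. For
each $\alpha$, the solutions of $h\cdot v=\alpha$ in $\{1,\ldots,R\}^b$
reduce into a translate of this subspace, and are therefore determined
by $\nu(v)$ of their coordinates. Hence $\pi(v)\leq R^{\nu(v)-b}$, and
$$
\pi(v)^{20b}\leq p^{\nu(v)-b}.
$$
If $\nu(v)=\nu$, then $v$ is orthogonal to $\nu$ vectors of $(-R,R)^b$
which are linearly independent modulo $p$. The proportion of such $v$ is
at most
$$
(2R)^{b\nu}p^{-\nu}\ll p^{\nu/20-\nu}.
$$
Summing over $0\leq\nu\leq b$ in \eqref{eq-rows}, we find that
$\mathcal M(K)\ll p^{-19b/20}$, and so
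$$
|S(f,K)|^{20}\ll p^{\frac{n^2}{20b}-\frac{19b}{20}}.
$$
For $n\geq150$ we have $b\geq(n-2)/3\geq0.3288n$. The exponent is then
at most $-0.16n$, which gives the result.
\end{proof}

\subsection{End of the proof}

The set $Y$ of Theorem~\ref{th-hyperbola} has $(p-1)^{n-2}$ elements. It
is the image in projective space of the set of $y\in(\Fp^\times)^n$ with
$y_1\cdots y_{n-1}=cy_n^{n-1}$. For a multiplicative character $\chi$
modulo $p$, let
$$
K_\chi(y)=\chi(y_1)\cdots\chi(y_{n-1})\,\overline{\chi(y_n)}^{\,n-1}.
$$
The orthogonality of characters gives
$$
\mu_Y(f)=\Bigl(\frac p{p-1}\Bigr)^{n}
\sum_{\chi\bmod p}\overline{\chi(c)}\,S(f,K_\chi).
$$
The trivial character contributes $\mu_p(f)+O(p^{-1})$.
Proposition~\ref{pr-product} applies to each of the other characters,
and their total contribution is $O(p^{1-n/125})$. This is $O(p^{-1/5})$
for $n\geq150$, and Theorem~\ref{th-hyperbola} follows.

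\end{document}
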